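\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sx}{{\sf x}}
\newcommand{\e}{\epsilon}
\newcommand{\fq}{\operatorname{fq}}
\newcommand{\sm}{\smallsetminus}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Spheres with duals in 4--manifolds:\\ one double point at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extending Gabai's Light Bulb Theorem, Schneiderman and Teichner showed that
homotopic 2--spheres with a common geometric dual in an orientable 4--manifold
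are classified up to isotopy by the Freedman--Quinn invariant. We give a short
and elementary proof. Its main step is that tubing the double points of an
immersed sphere into the dual gives an embedded sphere that does not depend on
the arcs guiding the tubes. This follows, by induction on the number of double
points, from the fact that arcs in the plane are unknotted.
\end{abstract}

\maketitle

\section{Introduction and results}

Manifolds, embeddings and isotopies are smooth throughout. An embedded 2--sphere
$G$ in a 4--manifold $M$ is a \emph{geometric dual} for $f:S^2\to M$ if its
normal bundle is trivial and $f$ meets it exactly once, transversely. Gabai's
Light Bulb Theorem \cite[Thm.1.2]{Gab} says that homotopic embedded spheres with
a common geometric dual are isotopic, provided $M$ is orientable and $\pi_1M$
has no 2-torsion. Schwartz \cite{Sch} showed that the last hypothesis cannot be
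dropped, and Schneiderman and Teichner \cite{ST} found the classification for
all fundamental groups. This paper gives a short proof of their theorem.

To state it, let $M$ be connected and oriented and let $G$ be a geometric dual
for $f$. Write $\cR^G_{[f]}$ for the set of isotopy classes of those embeddings
$S^2\hookrightarrow M$ that are homotopic to $f$ and dual to $G$. Let
$T_M\subset\pi_1M$ be the set of elements of order two and $\F_2T_M$ the
$\F_2$-vector space that it spans. Counting double points of 3--spheres in
$M\times\R^2$ defines a homomorphism $\mu_3:\pi_3M\to\F_2T_M$, recalled in
Section~\ref{sec:mu3}.

\begin{thm}[{\cite[Thm.1.1]{ST}}]\label{thm:main}
In this setting the following hold.
\begin{enumerate}
\item The set $\cR^G_{[f]}$ is non-empty exactly when Wall's reduced
self-intersection invariant $\widetilde\mu(f)$ is zero.
\item There is a transitive action of $\F_2T_M$ on $\cR^G_{[f]}$, and every
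stabilizer equals $\mu_3(\pi_3M)$.
\item Two representatives of one class in $\cR^G_{[f]}$ that agree near $G$ are
related by an isotopy supported away from $G$.
\end{enumerate}
\end{thm}

The action that we construct is the geometric action of \cite{ST}, and the
element carrying $R$ to $R'$ is the Freedman--Quinn invariant
$\fq(R,R')\in\F_2T_M/\mu_3(\pi_3M)$.

\subsection{Consequences}
Gabai's theorem is the case $T_M=\emptyset$. The proof also recovers the
following result of \cite{ST}.

\begin{cor}\label{cor:concordance}
For embedded spheres $R,R'$ in $M$ with a common geometric dual, the following
are equivalent: they are isotopic in $M$; they are concordant; they are isotopic
in $M\times\R$; they are homotopic and $\fq(R,R')=0$.
\end{cor}

\subsection{Outline of the proof}
Let $F$ be an immersed sphere dual to $G$, and let $\sx$ be a choice of one of
the two sheets at each double point. The Norman trick \cite{Nor} removes a
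double point by tubing into $G$ along an arc that starts in the chosen sheet.
Removing all double points gives an embedded sphere $N(F,\sx)$. We show that, up
to isotopy, this sphere
\begin{itemize}
\item does not depend on the arcs (Proposition~\ref{prop:arcs}),
\item is unchanged by finger moves on $F$ (Lemma~\ref{lem:finger}), and
\item is unchanged by a change of sheets whose Freedman--Quinn count is zero
(Proposition~\ref{prop:sheets}).
\end{itemize}
If $F$ is the middle level of a regular homotopy from $R$ to $R'$, the first two
statements give $R=N(F,\sx)$ and $R'=N(F,\sx')$ for suitable sheet choices. The
third then gives the isotopy.

The new ingredient is the proof of the first statement. We remove one double
point at a time, and we let the homotopy class of the sphere change in the
process. By induction only the first arc matters. If there is just one double
point, that arc has just one point to avoid, so it is unique up to isotopy. If
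there are more, the arc can be changed at will by removing another double point
first.

\subsection{Other proofs}
Gabai \cite{Gab} follows a regular homotopy by tubed surfaces and then
simplifies the tubes through a calculus of moves. The closest earlier work is
the first proof in \cite{ST}, from which we take the plan of comparing two sheet
choices on the middle level. There the independence of arcs is Lemma~3.5, proved
for sheet choices that preserve the homotopy class. It rests on surgeries of
capped surfaces, slides and self-slides of Whitney disks, and diagrams of nested
tubes (Lemmas~2.2, 2.6--2.10 and 3.4, and Proposition~2.11). Our induction
replaces all of these. The second proof in \cite{ST} starts from the concordance
theorem \cite[Thm.10.5]{FQ} and applies ambient Morse theory.

Kosanovi\'c and Teichner \cite{KT1,KT2} deduce Theorem~\ref{thm:main} from a
classification of disks. They identify a space of disks with a space of loops of
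arcs, compute its components using the work of Dax \cite{Dax}, and then compare
the Dax and Freedman--Quinn invariants. Their method applies more widely than
ours. For spheres, the argument below needs neither spaces of embeddings nor
Dax's theorem.

Our induction has the form of Newman's diamond lemma \cite{New}. That one tube
can be moved over the tube and the copy of $G$ belonging to another double point
was observed in \cite[Rem.5.10]{Gab}. The other lemmas below are versions of
known ones, and are credited where they appear. We prove all of them, using no
result of \cite{Gab,KT1,KT2,ST}. Besides basic differential and algebraic
topology we quote only the elementary moves of \cite[Chap.1]{FQ} and classical
theorems of Smale, Hirsch, Wall and Whitehead.

\section{Preliminaries on surfaces in 4--manifolds}

\subsection{Standard spheres}\label{sec:standard}
Identify $S^2$ with $\C\cup\{\infty\}$ and a tubular neighborhood of $G$ with
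$\C\times G$. Fix $z\in G$ and put $\pi:=\pi_1(M,z)$. Removing $G$ does not
change the fundamental group of $M$, because $f$ provides a null-homotopy of the
meridian in $M\sm G$.

A map $F:S^2\to M$ is \emph{standard} if $F^{-1}(G)=\{0\}$ and $F(w)=(w,z)$ for
all small $w$. We choose the identifications so that standard maps meet $G$ with
the same sign as $f$ does. Any map homotopic to $f$ and dual to $G$ then becomes
standard after a rotation of $S^2$ and an ambient isotopy preserving $G$. Two
such maps that agree near $G$ can be made standard simultaneously. A homotopy is
\emph{away from $G$} if it consists of standard maps and is stationary near $0$.

From now on a \emph{sphere} is a standard immersion whose only self-intersections
are transverse double points. We write $F\approx F'$ if an ambient isotopy
supported away from $G$ carries the image of $F$ to that of $F'$. For embeddings
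this is the same as an isotopy of maps supported away from $G$, since the group
of compactly supported diffeomorphisms of $S^2\sm\{0\}$ is connected \cite{Sm2}.
So we need not keep track of parametrizations. Corners are always smoothed.

\subsection{Regular homotopies}\label{sec:moves}
We use the moves of \cite[Chap.1]{FQ}, always away from $G$. A Whitney disk for
$F$ is \emph{clean} if it is embedded and framed and its interior misses
$F\cup G$. The Whitney move along such a disk is the reverse of a finger move.
For either move, it makes no difference up to $\approx$ which of the two sheets
is kept stationary. A cusp homotopy inserts a \emph{kink}, a small disk with one
double point, of either sign. Inserting two kinks of opposite signs has the same
effect as a finger move \cite[1.6]{FQ}.

\begin{thm}[Smale, Hirsch]\label{thm:regular}
A homotopy away from $G$ between embedded spheres can be deformed, rel ends, to
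one made of finger moves followed by Whitney moves, together with isotopies, all
away from $G$.
\end{thm}

We call the sphere reached after the finger moves the \emph{middle level}. Let
us recall how the theorem follows from \cite{Sm1,Hir}, applied to disks in the
exterior of $G$. The only obstruction to deforming the homotopy to a regular one
lies in $\pi_2(SO(4)/SO(2))\cong\Z$ and is half the difference of the normal
Euler numbers. It vanishes, since these are the self-intersection numbers of
homotopic embedded spheres. A generic regular homotopy consists of isotopies,
finger moves and Whitney moves \cite[1.6]{FQ}. A Whitney move followed by a
finger move amounts to two finger moves on the sphere between them. Their
guiding arcs are disjoint by general position, so the order can be exchanged.

\subsection{Sheet choices}\label{sec:choices}
A double point $p$ of a sphere $F$ has a sign $\e_p$ and two preimages $x,y$.
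Let $g(x)\in\pi$ be the loop that runs along $F$ from $0$ to $x$ and then from
$y$ back to $0$. Thus $g(y)=g(x)^{-1}$. A \emph{sheet choice} $\sx$ selects one
preimage $x_p$ for each double point $p$, and we denote the other by $y_p$. It
is \emph{balanced} if
\[
\sum_p\e_p\,g(x_p)=0\in\Z\pi .
\]
The class of this sum in $\Z\pi/\langle 1,\ g-g^{-1}\rangle$ is Wall's invariant
$\widetilde\mu(F)$. Its vanishing depends only on the homotopy class of $F$
\cite[1.7]{FQ}.

A sheet choice is \emph{compatible} with a finger or Whitney move if its choices
at the two double points involved are the ends of one Whitney arc. These two
points then contribute opposite terms to the sum. If $F$ is joined to an
embedding by a sequence of Whitney moves, there is a sheet choice compatible
with all of them, and every such choice is balanced.

\subsection{Tubing into the dual sphere}\label{sec:tubing}
Take a thin normal disk bundle of a sphere $F$, and write $K\times D$ for its
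part over an arc or disk $K\subset S^2$. For small $w$ we take the fiber to be
$w\times D\subset\C\times G$, where $D\subset G$ is a small disk around $z$. Let
$G^\circ$ be the closure of $G\sm D$.

Let $\Sigma$ be a compact surface in $M\sm G$ that crosses $F$ transversely at
$F(x)$. It may be the other sheet of $F$ at a double point. Arrange that
$\Sigma$ contains the fiber $x\times D$. Let $\sigma\subset S^2$ be an embedded
arc from $x$ to $0$ along which $F$ has no further intersections with $\Sigma$
or with itself, and let $\sigma_w$ be its subarc from $x$ to a point $w\neq0$
close to $0$. The \emph{Norman trick} along $\sigma$ replaces
$x\times D\subset\Sigma$ by
\[
(\sigma_w\times\partial D)\cup(w\times G^\circ).
\]
This is an embedded disk missing $G$. So the intersection at $F(x)$ disappears,
and no new one is created. We call two arcs ending at $0$ \emph{disjoint} if
they meet only at $0$ and arrive there from different directions. Norman tricks
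along disjoint arcs can be done simultaneously.

The following application is classical; compare \cite[Lem.2.4]{ST}.

\begin{lem}\label{lem:whitney}
If $\e_p=-\e_q$ and $g(x_p)=g(x_q)$, then $p$ and $q$ are paired by a clean
Whitney disk with one Whitney arc joining $x_p$ to $x_q$ and the other joining
$y_p$ to $y_q$.
\end{lem}

\begin{proof}
Choose two such arcs in $S^2$, disjoint from each other, from $0$ and from the
remaining preimages of double points. Their images form a circle that is
null-homotopic in $M$, hence in $M\sm G$. Span it by a generic disk
$W\subset M\sm G$. Correct the framing of $W$ by boundary twists
\cite[1.3]{FQ}, and push each self-intersection of $W$ off the edge of $W$ by a
finger move. Now $W$ is framed and embedded, but its interior may meet $F$. The
Whitney arcs do not separate $S^2$, so we can remove these intersections by
Norman tricks along disjoint arcs that avoid the Whitney arcs. The framing is
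preserved because $G$ has trivial normal bundle.
\end{proof}

\section{Norman spheres}

\subsection{Independence of arcs}
Let $\sx$ be any sheet choice for a sphere $F$, balanced or not, and let
$P\subset S^2$ be the set of all preimages of double points. A \emph{Norman arc}
is an embedded arc $\sigma$ from some $x_p$ to $0$ that meets $P$ only in $x_p$.
The Norman trick along $\sigma$ changes $F$ on a small disk around $y_p$. The
result is a sphere $F_\sigma$ with one double point fewer, and it inherits a
sheet choice. The construction has two evident properties, in which $\approx$
respects the sheet choices.
\begin{enumerate}
\item[(N1)] Up to $\approx$, the sphere $F_\sigma$ does not depend on the disk
bundle or on $w$, and it is unchanged when $\sigma$ moves through Norman arcs.
The tangent directions at the ends of $\sigma$ may turn during this motion.
\item[(N2)] If $\sigma$ and $\tau$ are disjoint Norman arcs then
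$(F_\sigma)_\tau\approx(F_\tau)_\sigma$.
\end{enumerate}
For (N1), the tube and the parallel copy of $G$ move along with the data. For
(N2), both sides are the result of doing the two tricks simultaneously, up to
sliding the two points $w$ along their arcs.

\begin{prop}\label{prop:arcs}
Apply Norman tricks to $(F,\sx)$, one after another, until no double point is
left. Up to $\approx$, the resulting embedded sphere $N(F,\sx)$ depends neither
on the order of the double points nor on the arcs.
\end{prop}

\begin{proof}
We use the fact that two embedded arcs in the plane with the same endpoints are
isotopic rel endpoints. Indeed, if $\sigma:[0,1]\to\C$ runs from $0$ to $1$,
then $s\mapsto\sigma(ts)/\sigma(t)$ is an isotopy from the straight segment, at
$t=0$, to $\sigma$.

We induct on the number $n$ of double points, the case $n=0$ being trivial. An
isotopy supported away from $G$ carries Norman tricks to Norman tricks. So by
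induction the final result depends only on the $\approx$-class of $F_\sigma$
with its sheet choice, where $\sigma$ is the first arc used. Call this result
$N(\sigma)$. We must show that it is independent of $\sigma$.

If $n=1$, then $P=\{x_p,y_p\}$, and the Norman arcs are just the embedded arcs
from $x_p$ to $0$ in the plane $S^2\sm\{y_p\}$. They are all isotopic, so (N1)
applies.

Let $n\geq2$. By (N2),
\begin{equation}\tag{$*$}
N(\sigma)\approx N(\tau)\quad\text{whenever $\sigma$ and $\tau$ are disjoint
Norman arcs.}
\end{equation}
Let $\sigma_0$ and $\sigma_1$ be Norman arcs from the same point $x_p$. Pick a
double point $q\neq p$, and join $\sigma_0$ to $\sigma_1$ by an isotopy
$\sigma_t$ in the plane $S^2\sm\{x_q\}$. By general position, $\sigma_t$ is a
Norman arc except at finitely many times, when it runs through another point of
$P$. Between these times $N(\sigma_t)$ is constant by (N1). At such a time
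$t_0$, the complement of $\sigma_{t_0}$ is connected and contains $x_q$. So
there is a Norman arc $\tau$ from $x_q$ that is disjoint from $\sigma_{t_0}$,
and hence from $\sigma_t$ for all $t$ near $t_0$. By $(*)$ we have
$N(\sigma_t)\approx N(\tau)$ on both sides of $t_0$. Therefore
$N(\sigma_0)\approx N(\sigma_1)$.

Thus $N(\sigma)$ depends at most on the initial point of $\sigma$. Any two
points $x_p\neq x_q$ are the initial points of disjoint Norman arcs, so $(*)$
finishes the proof.
\end{proof}

\begin{rem}
In the case $n=1$ it is essential that the arc can turn all the way around $0$.
This is impossible for a disk whose dual lies in the boundary of the
4--manifold, and for such disks the Freedman--Quinn invariant does not classify
\cite{G2}.
\end{rem}

\subsection{Finger moves and Whitney moves}
The 3--ball in the next proof comes from \cite[Lem.5.1]{Gab}.

\begin{lem}\label{lem:finger}
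Let $F'$ be obtained from $F$ by a finger move, and let $\sx'$ be an extension
of $\sx$ that is compatible with the move. Then $N(F',\sx')\approx N(F,\sx)$.
\end{lem}

\begin{proof}
We may assume that the two new points $x^\pm$ of $\sx'$ lie in the stationary
sheet, where they are joined by a short arc $\alpha$. Describe the finger using
the normal disk bundle of $F$. Its tip is the 3--ball $\alpha\times D$. Its stem
is a thin solid tube $L\cong D^2\times I$ along the guiding arc, running from a
disk $B$ in the moving sheet to a disk in $\alpha\times\partial D$. The sphere
$F'$ is obtained from $F$ by replacing $B$ with the rest of the boundary of
$L\cup(\alpha\times D)$. The new double points are the centers of the fibers
$x^\pm\times D$.

Choose a narrow triangle in $S^2$ with base $\alpha$ and apex $0$ that misses
the preimages of $B$ and of the double points of $F$. Its other two sides are
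disjoint Norman arcs $\sigma^\pm$ for $F'$. Cut off the apex along a short arc
$\gamma$, and let $E$ be the remaining quadrilateral. The Norman tricks along
$\sigma^\pm$, with the ends of $\gamma$ as the points $w$, turn
$\partial(\alpha\times D)$ into the boundary of
\[
C:=(E\times\partial D)\cup(\gamma\times G^\circ).
\]
This is a solid torus with a 2--handle attached along a longitude, so it is a
3--ball. For thin $D$ and $L$, the union $L\cup C$ is a 3--ball that misses $G$
and meets $F$ only in $B$. Pushing across it shows that
$(F'_{\sigma^+})_{\sigma^-}\approx F$, respecting the sheet choices. By
Proposition~\ref{prop:arcs} we may begin the construction of $N(F',\sx')$ with
these two tricks.
\end{proof}

\begin{cor}\label{cor:balanced}
If $\sx$ is balanced, then there is a sequence of Whitney moves compatible with
$\sx$ that leads from $F$ to an embedding. The result of any such sequence is
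$N(F,\sx)$, up to $\approx$.
\end{cor}

\begin{proof}
As long as double points remain, Lemma~\ref{lem:whitney} provides a compatible
Whitney move, after which the sheet choice is still balanced. By
Lemma~\ref{lem:finger}, compatible Whitney moves preserve $N$.
\end{proof}

\subsection{Sheet changes}\label{sec:sheets}
The group
\[
\Lambda:=\Z\pi/\langle 1,\ g+g^{-1}\rangle
\]
is the direct sum of $\F_2T_M$ and one copy of $\Z$ for each pair
$\{g,g^{-1}\}$ with $g^2\neq1$. With $\bar g:=g^{-1}$, the subgroup $\F_2T_M$ is
the kernel of the map $\Lambda\to\Z\pi$ given by $[s]\mapsto s-\bar s$. For two
balanced sheet choices $\sx,\sx'$ on $F$ put
\[
s:=\sum_{x_p\neq x'_p}\e_p\,g(x_p)\in\Z\pi,\qquad
\delta(\sx,\sx'):=[s]\in\Lambda .
\]
Subtracting the two balancing equations gives $s-\bar s=0$. Hence
$\delta(\sx,\sx')\in\F_2T_M$.

\begin{prop}\label{prop:sheets}
If $\sx$ and $\sx'$ are balanced and $\delta(\sx,\sx')=0$, then
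$N(F,\sx)\approx N(F,\sx')$.
\end{prop}

The ideas in cases (a) and (c) below are those of \cite[Lem.3.7, 3.9]{ST}.

\begin{proof}
In $\Lambda$, each term of $s$ with $g(x_p)\neq1$ generates one of the cyclic
summands. So these terms cancel in pairs, and we can pass from $\sx$ to $\sx'$
by switching the sheets at a series of disjoint sets of the following kinds:
\begin{enumerate}
\item[(a)] two points $p,q$ with $\e_p=-\e_q$ and $g(x_p)=g(x_q)$;
\item[(b)] two points $p,q$ with $\e_p=\e_q$ and $g(x_p)=g(x_q)^{-1}$;
\item[(c)] one point $p$ with $g(x_p)=1$.
\end{enumerate}
Each switch keeps the sheet choice balanced. We check that it preserves $N$.

(a) The Whitney move provided by Lemma~\ref{lem:whitney} is compatible with the
sheet choices both before and after the switch, and these agree at the remaining
double points. Apply Lemma~\ref{lem:finger} twice.

(b) Since the sheet choice is balanced, there is a double point $r$ with
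$\e_r=-\e_p$ and $g(x_r)=g(x_p)$. Switch at $p$ and $r$, using (a). The group
element at $r$ is now $g(x_q)$, so (a) also lets us switch at $q$ and $r$. This
restores the original sheet at $r$.

(c) Insert two kinks of opposite signs. This is a finger move, so $N$ is
preserved if we extend the sheet choice compatibly. By (a) we may switch at $p$
and at the kink of sign $-\e_p$. We can then remove the two kinks again,
provided we can switch back the sheet at that kink. So it suffices to find an
ambient isotopy, supported near a kink, whose final map preserves the kink and
exchanges its sheets.

Take coordinates $\C^2$ in which the sphere without the kink is $\C\times0$. Up
to the reflection that reverses its sign, a kink is given by
\[
\kappa(w)=\big(u+i\lambda(|w|)\,v,\ \beta(|w|)\,w^2\big),\qquad w=u+iv.
\]
Here $\lambda$ is non-decreasing, with $\lambda(r)=r^2-1$ for $r\le1$ and
$\lambda(r)=1$ for $r\geq2$, while $\beta(r)=1$ for $r\leq2$ and $\beta(r)=0$
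for $r\ge3$. The only double point is $\kappa(i)=\kappa(-i)$, and raising
$\lambda$ linearly to the constant $1$ is the cusp homotopy that removes it. The
rotations $(a,b)\mapsto(e^{i\theta}a,b)$ preserve $\C\times0$, and the half turn
sends $\kappa(w)$ to $\kappa(-w)$. Let $\theta$ run through a half turn, and
damp the angle radially to zero outside a ball containing
$\kappa(\{|w|\leq3\})$. This is the required isotopy.
\end{proof}

\section{The Freedman--Quinn invariant}

This section follows \cite[Lem.2.1, Sec.4, Lem.5.4]{ST}, except that a single
homology computation gives all that is needed about $M\sm G$.

\subsection{Double points in dimension six}\label{sec:mu3}
Consider a based map of a compact, oriented, simply connected 3--manifold to an
oriented 6--manifold with fundamental group $\pi$, which embeds the boundary in
the boundary. Make it generic and add up the signed group elements of its double
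points. The sum is Wall's invariant $\mu_3\in\Lambda$, which is unchanged by
based homotopies rel boundary \cite[Chap.5]{Wall}.

For $a\in\pi_3M$ we compute $\mu_3(a)$ in $M\times\R^2$. Any two classes have
disjoint representatives there, at different heights in $\R^2$. So $\mu_3$ is
additive and the intersection form $\lambda_3$ vanishes. Wall's identity
$\lambda_3(a,a)=\mu_3(a)-\overline{\mu_3(a)}$ \cite[Thm.5.2]{Wall} then shows
that $\mu_3(a)\in\F_2T_M$.

For a homotopy $H:S^2\times I\to M$ between embedded spheres, let $\mu_3(H)$ be
the invariant of its track $(w,t)\mapsto(H_t(w),0,t)$ in $M\times\R\times I$,
based at $(0,0)$. It depends only on the homotopy class of $H$ rel ends. It is
zero for an isotopy, and additive under composition of based homotopies. If
$H\#a$ is obtained by adding $a\in\pi_3M$ to the interior of $H$, then the same
use of different heights gives
\begin{equation}\tag{$**$}
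\mu_3(H\#a)=\mu_3(H)+\mu_3(a).
\end{equation}

\subsection{Dependence on the homotopy}

\begin{lem}\label{lem:homotopies}
Let $R$ and $R'$ be homotopic embedded spheres.
\begin{enumerate}
\item Every homotopy $H$ from $R$ to $R'$ can be deformed rel ends to a based
one.
\item As $H$ varies, the values $\mu_3(H)$ form one coset of $\mu_3(\pi_3M)$.
\item Each of these values is attained by a homotopy away from $G$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Lift $H$ to the universal cover $\widetilde M$. Each end of the lifted
homotopy meets exactly one lift of $G$, in a single point lying over $z$. By the
homotopy invariance of intersection numbers it is the same lift for both ends,
and hence the same point. So the loop $t\mapsto H_t(0)$ is null-homotopic.

(2) Two based homotopies agree on $S^2\times\partial I\cup 0\times I$, whose
complement in $S^2\times I$ is an open 3--cell. Up to deformation they therefore
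differ by adding an element of $\pi_3M$. Now apply $(**)$.

(3) Let $X\subset M$ be the exterior of a thin tubular neighborhood of $G$.
Since $\pi_1X=\pi$, its preimage $\widetilde X\subset\widetilde M$ is its
universal cover. By the Thom isomorphism, $H_3(\widetilde M,\widetilde X)$ is a
sum of copies of $H_1(G)=0$. Hence
\[
H_2\widetilde X\to H_2\widetilde M\ \text{ is injective}
\qquad\text{and}\qquad
H_3\widetilde X\to H_3\widetilde M\ \text{ is surjective.}
\]
The disks $R\cap X$ and $R'\cap X$ have the same boundary. Together they form an
element of $\pi_2X=H_2\widetilde X$, which vanishes in $H_2\widetilde M$ by (1).
So it vanishes in $\pi_2X$, and there is a homotopy $H$ from $R$ to $R'$ away
from $G$.

The same is then true of $H\#b$ for every $b\in\pi_3X$. By $(**)$, it remains to
find for each $a\in\pi_3M$ some $b\in\pi_3X$ with $\mu_3(b)=\mu_3(a)$. For a
simply connected space $Y$, the Hurewicz map $\pi_3Y\to H_3Y$ is onto, and its
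kernel is generated by compositions $S^3\to S^2\to Y$ with the Hopf map
\cite{Wh}. So we can choose $b$ with the same image as $a$ in $H_3\widetilde M$,
and then $a-b$ is a sum of such compositions. Each of them has $\mu_3=0$.
Indeed, its 2--sphere can be embedded in $M\times\R^2$, and the composition has
a generic representative in a simply connected tubular neighborhood of that
sphere.
\end{proof}

\subsection{Computing the invariant}

\begin{lem}\label{lem:compute}
Let $H$ consist of finger moves from $R$ to a middle level $F$ and Whitney moves
from $F$ to $R'$, as in Theorem~\ref{thm:regular}. Let $\sx$ be compatible with
the finger moves and $\sx'$ with the Whitney moves. Then
$\mu_3(H)=\delta(\sx,\sx')\in\F_2T_M$.
\end{lem}

\begin{proof}
Let $H$ pause at $F$ for an interval of time. Before the pause, the preimages of
the two double points made by each finger move sweep out two arcs in
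$S^2\times I$, and $\sx$ selects one of them. After the pause, $\sx'$ likewise
selects one of two arcs for each Whitney move. Choose $h:S^2\times I\to\R$ equal
to $1$ near the selected arcs, equal to $0$ near the other arcs and on
$S^2\times\partial I$, and linear in $t$ during the pause.

The map $(w,t)\mapsto(H_t(w),h(w,t),t)$ is homotopic to the track of $H$ rel
boundary. Its double points occur halfway through the pause, one over each $p$
with $x_p\neq x'_p$, where the $x_p$-sheet descends through the other sheet.
They are transverse. Taking the descending sheet first, the group element is
$g(x_p)$ and the sign is $\e_p$ times a sign independent of $p$. So
$\mu_3(H)=\pm\delta(\sx,\sx')$, and the sign is irrelevant in $\F_2T_M$.
\end{proof}

By Lemma~\ref{lem:homotopies}, Theorem~\ref{thm:regular} and
Lemma~\ref{lem:compute}, every value $\mu_3(H)$ lies in $\F_2T_M$.

\begin{defn}
The \emph{Freedman--Quinn invariant} of homotopic embedded spheres $R,R'$ is
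\[
\fq(R,R'):=[\mu_3(H)]\in\F_2T_M/\mu_3(\pi_3M),
\]
where $H$ is any homotopy from $R$ to $R'$.
\end{defn}

This invariant vanishes for isotopic spheres and satisfies
$\fq(R,R'')=\fq(R,R')+\fq(R',R'')$. Using standard representatives, it is
therefore well defined on pairs of classes in $\cR^G_{[f]}$.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Existence}
If $f$ is homotopic to an embedding then $\widetilde\mu(f)=0$. Conversely,
suppose that $\widetilde\mu(f)=0$, and deform $f$ to a sphere $F$. After
inserting kinks, the signed count of double points with trivial group element is
zero. Pick one element from each pair $\{g,g^{-1}\}$, and choose the sheets so
that only the picked elements occur. This sheet choice is balanced, so
Corollary~\ref{cor:balanced} gives an element of $\cR^G_{[f]}$. This proves (1).

\subsection{The invariant detects isotopy}

\begin{prop}\label{prop:injective}
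If $R$ and $R'$ are homotopic embedded spheres with $\fq(R,R')=0$, then
$R\approx R'$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:homotopies} there is a homotopy $H$ from $R$ to $R'$, away
from $G$, with $\mu_3(H)=0$. Deform it as in Theorem~\ref{thm:regular} and let
$F$ be its middle level. Choose $\sx$ compatible with the finger moves and
$\sx'$ compatible with the Whitney moves. Both are balanced, and
$\delta(\sx,\sx')=0$ by Lemma~\ref{lem:compute}. Corollary~\ref{cor:balanced}
and Proposition~\ref{prop:sheets} now give
\[
R\approx N(F,\sx)\approx N(F,\sx')\approx R'.\qedhere
\]
\end{proof}

Isotopic embeddings that agree near $G$ can be made standard simultaneously, and
they have $\fq=0$. So Proposition~\ref{prop:injective} proves (3). By
additivity, it also shows that $\fq(R,\cdot)$ is injective on $\cR^G_{[f]}$.

\subsection{The action}
Let $R$ be an embedded sphere homotopic to $f$, and let
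$t=t_1+\dots+t_k\in\F_2T_M$ with $t_i\in T_M$. Do $k$ finger moves on $R$ whose
double points have the group elements $t_1,\dots,t_k$. This gives a sphere $F$
with a compatible sheet choice $\sx$. Let $\sx^t$ be obtained from $\sx$ by
switching at the $k$ negative double points. It is still balanced, because
$t_i^{-1}=t_i$. Define
\[
t\cdot R:=N(F,\sx^t).
\]
By Corollary~\ref{cor:balanced}, Whitney moves compatible with $\sx^t$ lead from
$F$ to $t\cdot R$. Hence $t\cdot R\in\cR^G_{[f]}$, and Lemma~\ref{lem:compute}
gives
\[
\fq(R,t\cdot R)=[\delta(\sx,\sx^t)]=[t].
\]
Since $\fq(R,\cdot)$ is injective, this equation characterizes the class
$t\cdot R$, which is therefore independent of all choices. Additivity of $\fq$
shows that we have defined an action. We have $t\cdot R=R'$ exactly when
$[t]=\fq(R,R')$. So the action is transitive and every stabilizer is
$\mu_3(\pi_3M)$. This proves (2) and completes the proof of
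Theorem~\ref{thm:main}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:concordance}]
The first condition implies the second and the third. Either of those makes $R$
and $R'$ homotopic, so we may take them to be standard. It also gives an
embedding of $S^2\times I$ in $M\times\R\times I$ joining them. This embedding
is homotopic rel boundary to the track of its projection $H$ to $M$, so
$\mu_3(H)=0$ and $\fq(R,R')=0$. The last condition implies the first by
Proposition~\ref{prop:injective}.
\end{proof}

\end{document}
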